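\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}

\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathfrak X}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\hdag}{{}^{\dag}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}
\title{On the topology of arithmetic $\D$-modules\\
and their solutions on generic polydiscs}
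\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\V$ be a complete discrete valuation ring of mixed characteristic,
$\X$ a smooth affine formal $\V$-scheme with local coordinates, and
$D^\dag$ Berthelot's ring of differential operators on $\X$.
We prove that every finitely generated $D^\dag$-module is complete, that
all its submodules are closed, and that all morphisms between such
modules are strict. Logarithmic poles and overconvergent singularities
are allowed. This answers a question of Caro.
We deduce that the analytic functions on the residue polydisc above a
point of codimension $c$ form a $D^\dag$-module of injective dimension
$c$, and that the t-structure on coherent complexes can be read off from
their solutions. No Frobenius structure, holonomicity or non-Liouville
condition is needed.
At the generic point we obtain a $p$-adic Malgrange--Ehrenpreis theorem
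with variable coefficients: a linear system of partial differential
equations which is formally solvable is solvable on the whole generic
polydisc on which its right-hand side converges.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\V$ be a complete discrete valuation ring with perfect residue field
of characteristic $p$ and fraction field $K$ of characteristic $0$.
Let $\X$ be a smooth affine formal $\V$-scheme with local coordinates,
$T$ a principal divisor of its special fibre, and $\X^\sharp$ the
logarithmic formal scheme defined by some of the coordinates.
The global sections of Berthelot's sheaf
$\D^\dag_{\X^\sharp}(\hdag T)_\Q$ form an inductive limit of noetherian
Banach algebras (see \cite{Be1} and \cite{Mon}). A coherent module over
this ring therefore carries an inductive limit topology.

This topology enters as soon as one restricts a coherent module $\E$
along a closed immersion $u$. For overconvergent $F$-isocrystals the
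finiteness of $u^!\E$ follows from \cite{CT}. Without Frobenius
structure $u^!\E$ need not be coherent, and Caro \cite{Caro} uses
topological arguments to obtain the coherence of local cohomology when
the cohomology of $u^!\E$ consists of isocrystals.
He points out in \cite[2.2.8]{Caro} that a basic question is open: does a
coherent submodule of a free module carry the induced topology? He asks
the same for the ring $\OO_\X(\hdag T)_\Q$. He proves that finite modules
over the latter ring are separated, and reports a communication of Abe
that coherent $\D^\dag$-modules are separated too. Separatedness does not
settle the question, because a closed subspace of an inductive limit of
Banach spaces need not be the inductive limit of its steps.

We answer both questions positively, without coherence hypotheses:
\emph{every finitely generated module is separated and complete, all its
submodules are closed, and every morphism of finitely generated modules
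is strict} (Theorem \ref{strict}).

The estimate behind this theorem also solves differential equations.
Suppose that $T$ and the logarithmic structure are trivial, and let $\xi$
be a point of the generic fibre, with values in a complete extension of
$K$, which specializes to a point of codimension $c$.
We prove that \emph{the ring $O_\xi$ of analytic functions on the residue
polydisc of $\xi$ has injective dimension $c$ in the category of all
$D^\dag$-modules}. The solution complexes $\R\Hom(\E,O_\xi)$, which are
the topological duals of the fibres of $\E$, then determine the
t-structure on coherent complexes (Theorem \ref{perverse}).
This is an arithmetic form of Kashiwara's bound on the support of
solution sheaves \cite{Kas}.

For $c=0$ the result can be stated in classical terms, and it holds for
every radius $\rho\le1$ (Theorem \ref{pde}). Let $P$ be any matrix of
partial differential operators whose coefficients are analytic elements,
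and let $g$ be analytic on Dwork's generic open polydisc of radius
$\rho$. Then
\[
Pf=g\ \text{has a formal solution}
\quad\Longleftrightarrow\quad
Pf=g\ \text{has a solution on the whole polydisc.}
\]
We also prove a Runge theorem for the homogeneous system, and show that
it has a nonzero bounded solution as soon as it has a nonzero solution on
each smaller polydisc.

In one variable, surjectivity on the generic disc and the existence of
bounded solutions belong to the theory of Robba and Dwork
(\cite{Rob}, \cite{DR}). The extensions of that theory to several
variables known to us, such as \cite{BDV} and \cite{KX}, concern
integrable connections of finite rank. Our systems are arbitrary. The
complex model is the theorem of Ehrenpreis, Malgrange and Palamodov on
systems with constant coefficients on convex sets (see \cite{Pal}).
Lazda's Riemann--Hilbert correspondence \cite{Laz} concerns overholonomic
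complexes of Frobenius type. Qin \cite{Qin} constructs six operations on
all solid arithmetic $\D$-modules. Our results are of a different kind:
they say that certain maps have closed range and certain $\Ext$ groups
vanish.

We do not obtain a new sufficient condition for the coherence of $u^!\E$.
We show instead that the most natural one fails: coherence can be lost
when a single first-order equation is restricted to a non-characteristic
curve (Proposition \ref{ck}). We also do not extend Dwork's estimates on
logarithmic growth, and the coefficients of our operators always lie over
a discretely valued field.

\bigskip
The paper is organized as follows. The first chapter adapts to our
setting the theory of acyclic inductive systems of Palamodov and Retakh
(see \cite[Chapter 6]{Wen}). The second chapter proves the central
result, that every inductive system of finite modules over Berthelot's
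rings of finite level is acyclic. When the transition maps are compact
over the base field, this comes from combining noetherianity with
compactness, an idea used in \cite[Appendix A]{Em}. Here they are compact
only over the ring of functions. We therefore work at each point of the
special fibre, in the manner of Chevalley's lemma on complete local
rings, and use associated primes to make the result uniform. The last
chapter treats solutions and ends with the applications to partial
differential equations.

\section*{Notations}

We keep $\V$ and $K$ as above, and denote by $\pi$ a uniformizer and by
$k$ the residue field. Modules are left modules. A hat denotes $\pi$-adic
completion, and $L_\Q=L\otimes_\Z\Q$. Inductive limits of locally convex
$K$-spaces carry the locally convex inductive limit topology: a
$\V$-submodule is open when its inverse image in each step is open.

We use the following facts about an ideal generated by finitely many
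central elements in a left noetherian ring (see \cite[3.2]{Be1}).
Completion is exact on finitely generated modules. The completed ring is
left noetherian and flat, and the completion of a finitely generated
module is obtained by extension of scalars. Finitely generated modules
over the completed ring are complete.

\section{Topological preliminaries}

In this chapter $A$ is a commutative $\V$-algebra without $\pi$-torsion.

\subsection{Acyclic inductive systems}

\begin{vide}[Lattices]
An \emph{$A$-lattice} is an $A$-module $L$ without $\pi$-torsion which is
$\pi$-adically separated and complete. Then $L_\Q$ is a Banach space with
unit ball $L$. An $A$-lattice $J$ is a \emph{test lattice} if $J/\pi$ is
an injective $A/\pi$-module. For $A=\V$ every lattice is a test lattice.
\end{vide}

\begin{lemm}\label{test}
Let $J$ be a test lattice, $L$ an $A$-module without $\pi$-torsion, and
$j\ge1$.
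\begin{enumerate}
\item The $A/\pi^j$-module $J/\pi^j$ is injective.
\item We have $\Ext^1_A(L,J)=0$, and every $A$-linear map $L\to J/\pi^j$
lifts to $J$.
\end{enumerate}
\end{lemm}

\begin{proof}
The periodic free resolution of $A/\pi$ over $A/\pi^j$ gives
$\R\Hom_{A/\pi^j}(A/\pi,J/\pi^j)\simeq J/\pi$. By adjunction,
$\Ext^1_{A/\pi^j}(N,J/\pi^j)=0$ if $\pi N=0$. Filtering by powers of
$\pi$ gives the same for all $N$.

Since $L$ has no $\pi$-torsion,
$\Ext^1_A(L,J/\pi)=\Ext^1_{A/\pi}(L/\pi,J/\pi)=0$.
So $\Ext^1_A(L,J/\pi^j)=0$ for all $j$, and the maps
$\Hom_A(L,J/\pi^{j+1})\to\Hom_A(L,J/\pi^j)$ are onto.
We conclude because $J=\R\varprojlim J/\pi^j$.
\end{proof}

\begin{defi}\label{acyclic}
An inductive system $(L_m)_{m\in\N}$ of $A$-lattices is \emph{acyclic} if
for every $m$ there is $m'\ge m$ with the following property. For all
$\nu\ge m'$ and $n\ge1$ there is $j$ such that, for $x\in L_m$,
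\[
\text{the image of $x$ lies in }\pi^jL_\nu
\quad\Longrightarrow\quad
\text{the image of $x$ lies in }\pi^nL_{m'}.
\]
The transition maps are not assumed injective. The condition does not
involve the action of $A$.
\end{defi}

\begin{prop}\label{ml}
Let $(L_m)$ be acyclic, let $J$ be a test lattice, and consider the
Banach spaces $H_m=\Hom_A(L_m,J)_\Q$. Then $\varprojlim^1H_m=0$.
Moreover, with $m'$ as in \ref{acyclic}, the images of
$\varprojlim H_\nu$ and of $H_{m'}$ in $H_m$ have the same closure.
\end{prop}

\begin{proof}
Let $h\colon L_{m'}\to J$ be $A$-linear. Fix $\nu\ge m'$ and $n$, and
choose $j\ge n$ as in \ref{acyclic}. The map
$\pi^{j-n}h\colon L_m\to J/\pi^j$ factors through the image of $L_m$ in
$L_\nu/\pi^j$. By \ref{test} it extends to $L_\nu/\pi^j$, and then lifts
to a map $g\colon L_\nu\to J$. The difference $\pi^{n-j}g-h$ sends $L_m$
into $\pi^nJ$.

Hence the closure $\overline H_m$ of the image of $H_\nu$ in $H_m$ does
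not depend on $\nu\ge m'$. The systems $(H_m)$ and $(\overline H_m)$ are
pro-isomorphic, and the maps $\overline H_{m+1}\to\overline H_m$ have
dense image. The Mittag-Leffler theorem for Banach spaces
(\cite[\S3.2]{Wen}; the proof by successive approximation works over $K$)
says that such a system has $\varprojlim^1=0$, and that its limit has
dense image in each term.
\end{proof}

\subsection{Completeness and strictness}

\begin{prop}\label{complete}
If $(L_m)$ is acyclic, then $M=\varinjlim L_{m,\Q}$ is separated and
complete.
\end{prop}

\begin{proof}
Apply \ref{ml} over $\V$ to $J=L_{m'}$ and to the identity of $L_{m'}$.
For each $n$ we get a continuous linear map $g\colon M\to L_{m',\Q}$ such
that $g(x)-x\in\pi^nL_{m'}$ for $x\in L_m$. Thus
\[
(*)\qquad
\text{if $x\in L_m$ maps into the open submodule $g^{-1}(\pi^nL_{m'})$,
then $x$ maps into $\pi^nL_{m'}$.}
\]
Since $\bigcap_n\pi^nL_{m'}=0$, the space $M$ is separated.

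Let $B_m\subset M$ be the image of $\pi^{-m}L_m$. These submodules
increase and cover $M$. We claim that every $z$ in the completion of $M$
lies in the closure of some $B_m$. Otherwise there are open submodules
$U_m\supset B_m$ of $M$ with $z\notin\overline U_m$. The intersection
$U=\bigcap U_m$ is open, because it contains
$B_i\cap U_0\cap\dots\cap U_{i-1}$ for every $i$. Choose $x\in M$ with
$z-x\in\overline U$, and $m$ with $x\in B_m$. Then $z\in\overline U_m$, a
contradiction.

After scaling, $z$ is therefore the limit of a net coming from some
$L_m$. By $(*)$ this net is Cauchy in $L_{m'}$, so $z\in M$.
\end{proof}

\begin{prop}\label{embedding}
Let $0\to L'_m\to L_m\to L''_m\to0$ be an exact sequence of inductive
systems of $A$-lattices, with $(L''_m)$ acyclic. Write
$M'=\varinjlim L'_{m,\Q}$ and $M=\varinjlim L_{m,\Q}$.
\begin{enumerate}
\item If $J$ is a test lattice, every continuous $A$-linear map
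$M'\to J_\Q$ extends to a continuous $A$-linear map $M\to J_\Q$.
\item The map $M'\to M$ is a homeomorphism onto a closed subspace.
\end{enumerate}
\end{prop}

\begin{proof}
By \ref{test}, the functor $\Hom_A(-,J)_\Q$ preserves the exactness of
each sequence. By \ref{ml}, so does the passage to the projective limit.
This proves (1).

The image of $M'$ is closed, since $\varinjlim L''_{m,\Q}$ is separated.
Let $U\subset M'$ be an open $\V$-submodule and put $J=\widehat U$. The
natural map $g\colon M'\to J_\Q$ is continuous and $g^{-1}(J)=U$. By (1)
over $\V$, it has a continuous extension $\widetilde g$ to $M$. Then
$\widetilde g^{-1}(J)$ is open in $M$ and meets $M'$ in $U$.
\end{proof}

\section{Acyclicity in the theory of arithmetic $\D$-modules}

From now on $A$ is also noetherian.

\subsection{Compact systems of rings}

\begin{defi}
An \emph{$A$-ring of differential type} is a $\V$-algebra $R$ without
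$\pi$-torsion, with an exhaustive increasing ring filtration
$(F_iR)_{i\ge0}$ and a $\V$-algebra map $A\to F_0R$, such that
$\mathrm{gr}\,R$ is a commutative $A$-algebra of finite type. Both $R$
and $\widehat R$ are then noetherian.

A \emph{compact system} is a sequence $R_0\to R_1\to\cdots$ of such
rings, with maps compatible with $A$, such that the image of $R_m$ in
$R_{m+1}/\pi^n$ is a finitely generated left $A$-module for all $m,n$.
We put $R^\dag=\varinjlim\widehat R_{m,\Q}$.
\end{defi}

\begin{vide}[Berthelot's rings]\label{ex1}
Let $\X=\mathrm{Spf}\,A$ be smooth with coordinates $t_1,\dots,t_d$, and
let $\X^\sharp$ be defined by the product of some of them. The ring
$D^{(m)}_\sharp$ of logarithmic operators of level $m$ is free over $A$
with basis $(\partial_\sharp^{\langle n\rangle_{(m)}})_{n\in\N^d}$. Its
graded ring for the order filtration is commutative and of finite type
over $A$ (see \cite[2.2]{Be1} and \cite{Mon}). Writing
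$q_n^{(m)}!=\prod_i\lfloor n_i/p^m\rfloor!$, we have
\[
\partial_\sharp^{\langle n\rangle_{(m)}}
=\frac{q_n^{(m)}!}{q_n^{(m+1)}!}\,
\partial_\sharp^{\langle n\rangle_{(m+1)}},
\]
and the coefficient tends to $0$ as $|n|\to\infty$. So $(D^{(m)}_\sharp)$
is a compact system.

Let $f\in A$ define a divisor $T$ of the special fibre, and put
$B^{(m)}=A[Y_m]/(f^{p^{m+1}}Y_m-p)$, as in \cite[4.2.3]{Be1}. The image
of $Y_m^p$ in $B^{(m+1)}$ is $p^{p-1}Y_{m+1}$. Hence $(B^{(m)})$ and
$(B^{(m)}\otimes_AD^{(m)}_\sharp)$ are compact systems. Their rings
$R^\dag$ are the global sections of $\OO_\X(\hdag T)_\Q$ and of
$\D^\dag_{\X^\sharp}(\hdag T)_\Q$.
\end{vide}

\begin{vide}[Smaller radii]\label{ex2}
Let $A$ be as in \ref{ex1}, or let $A$ be the completion of
$\V[t_1,\dots,t_d]_{(\pi)}$. Take the trivial logarithmic structure, so
that $\partial^{\langle n\rangle_{(m)}}=q_n^{(m)}!\,\partial^{[n]}$,
where $\partial^{[n]}=\partial^n/n!$.
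Let $\rho=|\pi|^\lambda$ with $\lambda\ge0$. Choose a non-increasing
sequence of rational numbers $\lambda_m\to\lambda$, with $\lambda_m=0$ if
$\lambda=0$. Put
\[
R_m=\sum_i\pi^{\lceil\lambda_mi\rceil}F_iD^{(m)}
=\bigoplus_nA\,c_{m,n}\partial^{[n]},
\qquad c_{m,n}=\pi^{\lceil\lambda_m|n|\rceil}q_n^{(m)}!.
\]
This is a subring of $D^{(m)}$. Let $b$ be a denominator of $\lambda_m$.
The $b$-th Veronese subring of $\mathrm{gr}\,R_m$ is isomorphic to that
of $\mathrm{gr}\,D^{(m)}$, and the two graded rings are isomorphic as
modules over it. So $\mathrm{gr}\,R_m$ is of finite type over $A$. As
$c_{m,n}/c_{m+1,n}\to0$, the system $(R_m)$ is compact. For $\rho=1$ we
get $R^\dag=D^\dag$.
\end{vide}

\begin{lemm}\label{central}
Let $R$ be an $A$-ring of differential type and $n\ge1$.
\begin{enumerate}
\item There is a power $q$ of $p$ such that $a^q$ is central in $R/\pi^n$
for all $a\in A$.
\item If $G$ is a finitely generated $R$-module, then $\Ass_A(G)$ is
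finite.
\end{enumerate}
\end{lemm}

\begin{proof}
The ring $R$ is generated by some $F_iR$, and $\mathrm{ad}(a)$ lowers the
filtration. Modulo $\pi$ we have $\mathrm{ad}(a^q)=\mathrm{ad}(a)^q$, so
$a^q$ is central modulo $\pi$ when $q>i$. If $b$ is central modulo
$\pi^j$, then $[b^p,P]\equiv pb^{p-1}[b,P]\equiv0$ modulo $\pi^{j+1}$ for
all $P\in R$. This gives (1).

For a good filtration on $G$ we have
$\Ass_A(G)\subset\Ass_A(\mathrm{gr}\,G)$. The module $\mathrm{gr}\,G$ has
a finite filtration whose quotients are of the form
$(\mathrm{gr}\,R)/\mathfrak Q$, with $\mathfrak Q$ prime. Each of them
has one associated prime over $A$.
\end{proof}

\begin{vide}[Completed stalks]\label{stalk}
Fix a prime $\p$ of $A$ containing $\pi$. For an $A$-module $G$, let
$G^{\mathrm c}$ be the $\p$-adic completion of $G_\p$. It is a module
over the complete noetherian local ring $A^{\mathrm c}$.

Suppose that $G$ is an $R/\pi^n$-module. By \ref{central}, we obtain
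$G^{\mathrm c}$ by inverting central elements, and then completing along
the ideal generated by central powers of generators of $\p$. So
$(R/\pi^n)^{\mathrm c}$ is a left noetherian ring, and
$G\mapsto G^{\mathrm c}$ is an exact functor from finitely generated
$R/\pi^n$-modules to finitely generated $(R/\pi^n)^{\mathrm c}$-modules.

For $G$ finitely generated, the map $G_\p\to G^{\mathrm c}$ is injective
on the elements killed by a power of $\p$. Indeed, such an element
generates an $(R/\pi^n)_\p$-submodule killed by a power of the central
ideal. This submodule equals its completion, and completion is exact.
\end{vide}

\subsection{The acyclicity theorem}

\begin{theo}\label{main}
Let $(R_m)$ be a compact system. For each $m$, let $L_m$ be a finitely
generated $\widehat R_m$-module without $\pi$-torsion, and let
$L_m\to L_{m+1}$ be an $\widehat R_m$-linear map. Then $(L_m)$ is
acyclic.
\end{theo}

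\begin{proof}
0) \emph{Notation.}
Fix $m$ and put $X=\Spec A/\pi$. For $\ell,\nu>m$ and $n,j\ge1$, let
\[
N(\ell,n;\nu,j)\subset L_\ell/\pi^n
\]
be the image of $\ker(L_m\to L_\nu/\pi^j)$. These $A$-modules decrease
with $j$. They are finitely generated. Indeed, $L_m$ is finitely
generated over $\widehat R_m$ and the system is compact, so the image
$C_n$ of $L_m$ in $L_{m+1}/\pi^n$ is finitely generated over $A$.

Let $U_\ell$ be the set of $\p\in X$ such that, for all $n$ and $\nu$, we
have $N(\ell,n;\nu,j)_\p=0$ for large $j$. Then
$U_\ell\subset U_{\ell+1}$.

\medskip
1) \emph{The sets $U_\ell$ are open.}
The set $\Sigma_\ell=\Ass_A(L_\ell/\pi)$ is finite by \ref{central}. It
contains $\Ass_A(L_\ell/\pi^n)$ for every $n$, since $L_\ell$ has no
$\pi$-torsion. A submodule of $L_\ell/\pi^n$ therefore vanishes at $\p$
if and only if it vanishes at all $\q\in\Sigma_\ell$ with $\q\subset\p$.
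It follows that
\[
X\setminus U_\ell=\bigcup_{\q\in\Sigma_\ell\setminus U_\ell}V(\q),
\]
which is closed. It also follows that, if $U_\ell=X$, then
$N(\ell,n;\nu,j)=0$ for large $j$, so that $m'=\ell$ satisfies
\ref{acyclic}.

As $X$ is noetherian, $U_\ell$ is equal to a fixed open set $U$ for large
$\ell$. Suppose that $U\ne X$, and let $\p$ be a generic point of
$X\setminus U$. We will show that $\p\in U$. All completed stalks below
are taken at $\p$.

\medskip
2) \emph{The completed kernels stabilize.}
Put $\widetilde L_\ell=\varprojlim_i(L_\ell/\pi^i)^{\mathrm c}$. By the
exactness in \ref{stalk}, this is a lattice and
$\widetilde L_\ell/\pi^i=(L_\ell/\pi^i)^{\mathrm c}$. For $\ell>m$ put
\[
H_\ell=\ker(\widetilde L_{m+1}\to\widetilde L_\ell).
\]
These submodules increase, and they are $\pi$-saturated and
$\pi$-adically closed. They are stable under the ring
$\varprojlim_i(R_{m+1}/\pi^i)^{\mathrm c}$, which acts compatibly on all
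these $\widetilde L_\ell$ and surjects onto $(R_{m+1}/\pi)^{\mathrm c}$.
Their images in the noetherian module $(L_{m+1}/\pi)^{\mathrm c}$
therefore stabilize.

Fix $\ell$ such that these images have stabilized and $U_\ell=U$. If
$\nu\ge\ell$, saturation gives $H_\nu=H_\ell+\pi H_\nu$. Iterating, and
using that $H_\ell$ is closed, we get $H_\nu=H_\ell$. Thus
$H_\nu\subset H_\ell$ for all $\nu>m$.

\medskip
3) \emph{Reduction to a module of finite length.}
Fix $n$ and $\nu$, and write $N_j=N(\ell,n;\nu,j)_\p$. Every
$\q\in\Sigma_\ell$ strictly contained in $\p$ belongs to $U_\ell$. For
large $j$, the finite $A_\p$-module $N_j$ thus has no associated prime
other than $\p$, and so has finite length. The decreasing sequence $(N_j)$
is therefore stationary. Let $z\in\bigcap_jN_j$. It remains to prove that
$z=0$.

\medskip
4) \emph{Lifting $z$ to the completed kernel.}
For $i\ge n$, let $S_i$ be the set of elements of $C_i^{\mathrm c}$ whose
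image in $(L_\nu/\pi^i)^{\mathrm c}$ is $0$ and whose image in
$(L_\ell/\pi^n)^{\mathrm c}$ is that of $z$. It is nonempty because
$z\in N_i$. It is a coset of a submodule of the finite
$A^{\mathrm c}$-module $C_i^{\mathrm c}$, and $S_{i+1}$ maps to $S_i$.

Finite modules over a complete noetherian local ring are linearly
compact, so $\varprojlim^1$ vanishes on projective systems of such
modules \cite[\S7]{Jen}. Hence $\varprojlim S_i$ is nonempty. An element
of this limit gives $x\in\widetilde L_{m+1}$ which lies in $H_\nu$ and
has the same image as $z$ in $\widetilde L_\ell/\pi^n$.

\medskip
5) \emph{Conclusion.}
By step 2 we have $x\in H_\ell$, so $z$ vanishes in
$(L_\ell/\pi^n)^{\mathrm c}$. By step 3 it is killed by a power of $\p$.
Hence $z=0$ by \ref{stalk}. This shows $\p\in U$, a contradiction.
\end{proof}

\subsection{Canonical topologies}

\begin{vide}\label{canonical}
Let $(R_m)$ be a compact system and $M$ an $R^\dag$-module. The
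\emph{canonical topology} of $M$ is the finest locally convex topology
for which all the maps $\widehat R_{m,\Q}\to M$, $P\mapsto Px$, with
$m\in\N$ and $x\in M$, are continuous. Every $R^\dag$-linear map is
continuous, and every surjective one is strict.

Suppose that $(L_m)$ is an increasing sequence of finitely generated
$\widehat R_m$-submodules of $M$ with $\bigcup L_{m,\Q}=M$. Then the
canonical topology is that of $\varinjlim L_{m,\Q}$. Indeed, each
$L_{m,\Q}$ is a strict quotient of a finite free
$\widehat R_{m,\Q}$-module, and each $x\in M$ lies in $L_{m,\Q}$ for
large $m$. In particular, a finitely generated module has the quotient
topology from $(R^\dag)^s$. For coherent modules over the rings of
\ref{ex1}, this is the topology used in \cite[2.1.3, 2.1.4]{Caro}, by
\cite[2.2.4]{Caro}.
\end{vide}

\begin{theo}\label{strict}
Let $(R_m)$ be a compact system. For example, $R^\dag$ may be
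$\Gamma(\X,\D^\dag_{\X^\sharp}(\hdag T)_\Q)$ or
$\Gamma(\X,\OO_\X(\hdag T)_\Q)$. Let $M$ be a finitely generated
$R^\dag$-module.
\begin{enumerate}
\item The module $M$ is separated and complete.
\item Every submodule $N$ of $M$ is closed, and the induced topology on
$N$ is its canonical topology.
\item Every morphism of $R^\dag$-modules with target $M$ is strict and
has closed image.
\end{enumerate}
\end{theo}

\begin{proof}
Choose generators $e_1,\dots,e_s$ of $M$ and put
$L_m=\sum\widehat R_me_i$. Then (1) follows from \ref{main} and
\ref{complete}. The $\widehat R_m$-modules $L'_m=L_m\cap N$ and
$L''_m=L_m/L'_m\subset M/N$ are finitely generated and have no
$\pi$-torsion. The system $(L''_m)$ is acyclic by \ref{main}, so (2)
follows from \ref{embedding} and \ref{canonical}. For (3), factor the
morphism through its image.
\end{proof}

\section{Solutions on residue polydiscs}

\subsection{Injectivity}

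\begin{vide}\label{functions}
Let $(R_m)$ be a compact system and $F$ an $A$-lattice. Using the left
action of $A$ on $\widehat R_m$, put
\[
O_m(F)=\Hom_A(\widehat R_m,F)_\Q,\qquad O(F)=\varprojlim O_m(F).
\]
The rule $(P\varphi)(Q)=\varphi(QP)$ makes $O_m(F)$ a left
$\widehat R_{m,\Q}$-module and $O(F)$ a left $R^\dag$-module. By the
definition of the canonical topology, evaluation at $1$ gives, for every
$R^\dag$-module $M$,
\[
\Hom_{R^\dag}(M,O(F))=\Hom_A^{\mathrm{cont}}(M,F_\Q).
\]
\end{vide}

\begin{theo}\label{injective}
If $J$ is a test lattice, then $O(J)$ is an injective $R^\dag$-module.
\end{theo}

\begin{proof}
Let $I$ be any left ideal of $R^\dag$. The system of lattices
$\widehat R_m/(I\cap\widehat R_m)$, where intersection means inverse
image, is acyclic by \ref{main}. By \ref{embedding} and \ref{canonical},
every continuous $A$-linear map $I\to J_\Q$ extends continuously to
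$R^\dag$. By \ref{functions}, this is Baer's criterion for $O(J)$.
\end{proof}

\begin{vide}[Power series]\label{series}
Take the system of \ref{ex2}. We identify $\varphi\in O_m(F)$ with the
series $\sum_nf_n\tau^n$, where $f_n=\varphi(\partial^{[n]})\in F_\Q$.
Then $O_m(F)$ is the space of series for which $(c_{m,n}f_n)_n$ is
bounded. By the Leibniz rule, $a\in A$ acts by multiplication by its
Taylor series $\sum\partial^{[n]}(a)\tau^n$, and $\partial_i$ acts as
$\partial/\partial\tau_i$.

We have
\[
\lim_{|n|\to\infty}|c_{m,n}|^{1/|n|}
=r_m:=|\pi|^{\lambda_m}|p|^{1/(p^m(p-1))},
\]
and $r_m$ increases strictly to $\rho$. Thus $O_m(F)$ contains the series
which converge on a polydisc of radius greater than $r_m$, and its norm
dominates, up to a constant, the Gauss norm of any radius $r<r_m$. So
$O(F)$ is the space of $F_\Q$-valued analytic functions on the open
polydisc of radius $\rho$.

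The functor $O$ preserves short exact sequences of lattices, since
coefficients can be lifted without changing their norms.
\end{vide}

\begin{lemm}\label{bounded}
Take the system of \ref{ex2}, and suppose that $A/\pi$ is a domain with
generic point $\eta$. Let $J\ne0$ be a lattice on which the elements of
$A\setminus\pi A$ act invertibly. Let $(L_m)$ be as in \ref{main}, with
compatible generators $e_1,\dots,e_s$. If $(L_m/\pi)_\eta\ne0$ for all
$m$, there is a nonzero $R^\dag$-linear map
$\varinjlim L_{m,\Q}\to O(J)$ which sends each $e_i$ to a bounded
function.
\end{lemm}

\begin{proof}
The module $L=\varinjlim L_m$ has no $\pi$-torsion. Some $e_i$ is nonzero
in $(L/\pi)_\eta$, since otherwise all the $e_i$ would vanish in some
$(L_m/\pi)_\eta$. Now $J/\pi$ is a nonzero vector space over $k(\eta)$.
So $J$ is a test lattice, and there is a nonzero $A$-linear map
$L\to J/\pi$. Lift it to $\varphi\colon L\to J$ by \ref{test}.

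The corresponding map to $O(J)$ sends $e_i$ to a series $\sum f_n\tau^n$
with $c_{m,n}f_n\in J$ for all $m$. For fixed $n$ and large $m$ we have
$q_n^{(m)}!=1$ and $\lceil\lambda_m|n|\rceil\le\lambda|n|+1$. Hence
$\|f_n\|\rho^{|n|}\le|\pi|^{-1}$.
\end{proof}

\subsection{Solution complexes and the t-structure}

\begin{vide}
Let $\X=\mathrm{Spf}\,A$ be smooth with coordinates, let $X$ be its
special fibre, and put $D^\dag=\Gamma(\X,\D^\dag_{\X,\Q})$. A \emph{point
above $y\in X$} is a $\V$-algebra map $\xi\colon A\to\Omega^\circ$, where
$\Omega^\circ$ is the valuation ring of a complete valued extension
$\Omega$ of $K$, such that $y$ is the inverse image of the maximal ideal.
By smoothness there are points above every $y$. We put
$c(\xi)=\dim\OO_{X,y}$.

Let $O_\xi=O(\Omega^\circ)$, with $\rho=1$. By \ref{series}, this is the
ring of analytic functions on the residue polydisc of $\xi$, with its
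natural $D^\dag$-action. It depends neither on the coordinates nor on the
choice of the centre $\xi$ in that polydisc. For
$\E\in D^{\mathrm b}_{\mathrm{coh}}(\D^\dag_{\X,\Q})$ put
\[
\Sol_\xi(\E)=\R\Hom_{D^\dag}(\R\Gamma(\X,\E),O_\xi).
\]
By Berthelot's theorems A and B \cite[3.6]{Be1}, we can compute it with a
resolution of $\E$ by finite free modules. So it does not change when
$\X$ is replaced by an affine neighbourhood of $y$, and it is defined on
any smooth formal scheme. When $\Omega=K$, it is the continuous dual of
the complex computing $\mathbb L\xi^*\E$ in \cite[3.1]{Caro}.
\end{vide}

\begin{theo}\label{perverse}
Let $\xi$ be a point above $y$, and put $c=c(\xi)$.
\begin{enumerate}
\item The $D^\dag$-module $O_\xi$ has injective dimension $c$.
\item Let $\E$ be a coherent $\D^\dag_{\X,\Q}$-module such that $y$ is a
generic point of its support. Then $H^i\Sol_\xi(\E)\ne0$ exactly when
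$i=c$.
\end{enumerate}
Consequently, a complex
$\E\in D^{\mathrm b}_{\mathrm{coh}}(\D^\dag_{\X,\Q})$ lies in $D^{\ge0}$
if and only if $H^i\Sol_\xi(\E)=0$ for all $\xi$ and all $i>c(\xi)$. It
is zero if and only if all the $\Sol_\xi(\E)$ are zero.
\end{theo}

\begin{proof}
1) \emph{The upper bound.}
For an $A$-lattice $F$, the $A$-module $\Hom_\V(A,F)$ is a lattice. By
\ref{test} over $\V$, its reduction is $\Hom_k(A/\pi,F/\pi)$, so it is a
test lattice. The natural $A$-linear map $F\to\Hom_\V(A,F)$ splits over
$\V$, so its cokernel is a lattice. Iterating, we get an exact sequence
of lattices
\[
0\to\Omega^\circ\to J^0\to\dots\to J^{c-1}\to J^c\to0,
\]
which stays exact modulo $\pi$, and in which $J^0,\dots,J^{c-1}$ are test
lattices. Now $\Omega^\circ/\pi$ is a module over the regular local ring
$\OO_{X,y}$ of dimension $c$, so its injective dimension over $A/\pi$ is
at most $c$. Hence $J^c$ is also a test lattice. By \ref{series} and
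\ref{injective}, $O(J^\bullet)$ is an injective resolution of $O_\xi$.

\medskip
2) \emph{Assertion (2) for $c=0$.}
We may assume $X$ irreducible. Let $L_m$ be the
$\widehat D^{(m)}$-submodule of $\Gamma(\X,\E)$ generated by a fixed
finite set of generators. If $(L_m/\pi)_y=0$, then $L_m/\pi$ vanishes on
a nonempty affine open set. So does the coherent
$\widehat\D^{(m)}$-module attached to $L_m$, by completeness, and then so
does $\E$. This is excluded. Therefore \ref{bounded} gives
$H^0\Sol_\xi(\E)\ne0$. The other groups vanish by step 1.

\medskip
3) \emph{Assertion (2) in general.}
Shrink $\X$ so that the support of $\E$ is the special fibre of
$\ZZ=V(t_1,\dots,t_c)$, and choose the centre $\xi$ on $\ZZ$. The
Berthelot--Kashiwara theorem \cite[5.3.3]{Be2} says that a coherent
module supported on $\ZZ$ is the direct image of a coherent module on
$\ZZ$. Thus
\[
\Gamma(\X,\E)\simeq B\otimes^{\mathbb L}_{D^\dag_\ZZ}N,
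\qquad B=D^\dag\Big/\sum_{i\le c}D^\dag t_i,
\]
where $N$ is coherent and has full support on $\ZZ$.

Since $D^\dag$ is flat as a right $A$-module, the Koszul complex of right
multiplication by $t_1,\dots,t_c$ resolves $B$. Hence
\[
\R\Hom_{D^\dag}(B,O_\xi)\simeq
\big(O_\xi/(t_1,\dots,t_c)O_\xi\big)[-c]=O_{\ZZ,\xi}[-c],
\]
where $O_{\ZZ,\xi}$ is the ring of functions on the residue polydisc in
$\ZZ$. This identification is $D^\dag_\ZZ$-linear. Indeed, every element
of $D^\dag_\ZZ$ lifts to an operator involving only
$\partial_{c+1},\dots,\partial_d$, and such an operator acts on the
Koszul complex by right multiplication. By adjunction,
$\Sol_\xi(\E)\simeq\R\Hom_{D^\dag_\ZZ}(N,O_{\ZZ,\xi})[-c]$, and step 2
applies.

\medskip
4) \emph{End of the proof.}
Choose $a_1,\dots,a_c\in A$ which induce a regular system of parameters
of $\OO_{X,y}$. Then $y$ is a generic point of the support of
$\D^\dag_{\X,\Q}/\sum\D^\dag_{\X,\Q}a_i$. So (2) shows that the bound of
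step 1 is attained, which proves (1).

For a complex $\E$, consider the spectral sequence
\[
H^a\Sol_\xi(\mathcal H^{-b}\E)\Longrightarrow H^{a+b}\Sol_\xi(\E),
\]
whose terms vanish for $a>c(\xi)$. It gives the stated vanishing when
$\E\in D^{\ge0}$. Conversely, let $\mathcal H^r\E$ be the lowest nonzero
cohomology sheaf, and take $\xi$ above a generic point of its support.
Then $H^{c(\xi)-r}\Sol_\xi(\E)\simeq H^{c(\xi)}\Sol_\xi(\mathcal H^r\E)$
is nonzero. This proves the last two assertions.
\end{proof}

\subsection{A non-characteristic inverse image which is not coherent}

The preceding theorem holds even though inverse images of coherent
modules can fail to be coherent under favourable hypotheses. In the
following example the operator is monic in the normal derivative, up to a
unit.

\begin{prop}\label{ck}
Let $\X=\widehat{\mathbb G}_m^2$ and $\theta_i=t_i\partial_i$. Let
$\alpha\in\V\setminus\Z_p$ and
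$\E=\D^\dag_{\X,\Q}/\D^\dag_{\X,\Q}(\theta_1-\alpha\theta_2)$. For
$a\in\V^\times$, let $u\colon\ZZ\hookrightarrow\X$ be the curve $t_1=a$.
Then $u^!\E$ is not coherent.
\end{prop}

\begin{proof}
Suppose that $\mathcal H^1u^!\E=\E/(t_1-a)\E$ is coherent. Let $y$ be the
generic point of the special fibre of $\ZZ$. The annihilator $I$ of the
class of $1$ in the stalk of $\D^\dag_{\ZZ,\Q}$ at $y$ then has finitely
many generators $Q_i$. View them as operators in $t_2$ on $\X$. On an
affine neighbourhood of $y$, and at some finite level $m$, we have
relations
\[
Q_i=(t_1-a)Q'_i+Q''_i(\theta_1-\alpha\theta_2).
\]
Choose a point $\xi$ of $\ZZ$ above $y$, put $b=\xi(t_2)$, and consider
\[
g=(1+\tau_2/b)^{p^h},\qquad G=(1+\tau_1/a)^{\alpha p^h}\,g.
\]
The radius of convergence of $(1+\tau_1/a)^{\alpha p^h}$ tends to $1$ as
$h\to\infty$. So $G\in O_m(\Omega^\circ)$ for large $h$. We have
$(\theta_1-\alpha\theta_2)G=0$. Applying the relations to $G$ and setting
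$\tau_1=0$ gives $Q_ig=0$. Hence $Ig=0$ in $O_{\ZZ,\xi}$.

By Amice's theorem \cite{Am}, a locally analytic function
$\psi\colon\Z_p^2\to K$ has a Mahler expansion $\sum b_n\binom xn$ whose
coefficients decrease geometrically. It therefore defines an operator
$\psi(\theta)=\sum b_nt^n\partial^{[n]}\in D^\dag$, which multiplies
$t^n$ by $\psi(n)$. Since $D^\dag$ acts faithfully on polynomials,
$\psi\mapsto\psi(\theta)$ is multiplicative.

Let $\chi$ be the characteristic function of $\Z_p\setminus p^{h+1}\Z_p$.
The function $x_1-\alpha x_2$ vanishes on $\Z_p^2$ only at the origin, so
it divides $\chi(x_2)$ in the ring of locally analytic functions. Thus
$\chi(\theta_2)\in I$. But $\chi(\theta_2)g=\chi(p^h)g=g\ne0$.
\end{proof}

\subsection{Applications to linear partial differential equations}

\begin{vide}[The generic polydisc]
Let $E$ be the completion of $K(t_1,\dots,t_d)$ for the Gauss norm, that
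is, the field of analytic elements. Let $\Omega$ be any complete valued
extension of $E$. For $0<\rho\le1$, let $\mathcal A(\rho)$ be the ring of
series in $\Omega[[\tau_1,\dots,\tau_d]]$ which converge on the open
polydisc of radius $\rho$. The ring
$E[\partial]=E[\partial_1,\dots,\partial_d]$ acts on $\mathcal A(\rho)$
and on $\Omega[[\tau]]$, by Taylor expansion of the coefficients at the
generic point $t$.
\end{vide}

\begin{theo}\label{pde}
For $0<\rho\le1$, the $E[\partial]$-module $\mathcal A(\rho)$ is
injective. Moreover, let $P$ be an $e\times s$ matrix over $E[\partial]$.
\begin{enumerate}
\item For $g\in\mathcal A(\rho)^e$ the following are equivalent:
\begin{enumerate}
\item $Pf=g$ has a solution in $\mathcal A(\rho)^s$;
\item $Pf=g$ has a solution in $\Omega[[\tau]]^s$;
\item $Qg=0$ for every row $Q\in E[\partial]^e$ such that $QP=0$.
\end{enumerate}
In particular, every nonzero operator is surjective on
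$\mathcal A(\rho)$.
\item For every $r<\rho$ there is $r'\in(r,\rho)$ such that every
solution of $Pf=0$ in $\mathcal A(r')^s$ is a limit, for the Gauss norm
of radius $r$, of solutions in $\mathcal A(\rho)^s$.
\item If $Pf=0$ has a nonzero solution in $\mathcal A(r)^s$ for every
$r<\rho$, then it has a nonzero bounded solution in $\mathcal A(\rho)^s$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $A$ be the valuation ring of $E$ and let $(R_m)$ be as in \ref{ex2}.
Since $A/\pi$ is a field, $\Omega^\circ$ is a test lattice. So
$\mathcal A(\rho)=O(\Omega^\circ)$ is injective over $R^\dag$ by
\ref{injective}. Each $\widehat R_{m,\Q}$ is flat as a right module over
$R_{m,\Q}=E[\partial]$, and hence so is $R^\dag$. Therefore
$\mathcal A(\rho)$ is injective over $E[\partial]$.

In (1), the implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear.
Under (c), the rule $QP\mapsto Qg$ defines a map
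$E[\partial]^eP\to\mathcal A(\rho)$. By injectivity it extends to
$E[\partial]^s$, and the images of the basis vectors form a solution. The
last statement of (1) follows because $E[\partial]$ is a domain.

Let $L_m$ be the image of $\widehat R_m^s$ in
$\widehat R_{m,\Q}^s/\widehat R_{m,\Q}^eP$. Then
$H_m=\Hom_A(L_m,\Omega^\circ)_\Q$ is the space of solutions of $Pf=0$ in
$O_m(\Omega^\circ)^s$, and $\varprojlim H_m$ is the space of solutions in
$\mathcal A(\rho)^s$. The system $(L_m)$ is acyclic by \ref{main}.

For (2), choose $m$ with $r_m>r$, then $m'$ as in \ref{acyclic}, and then
$r'\in(r_{m'},\rho)$. The assertion follows from \ref{ml} and
\ref{series}. Under the hypothesis of (3), every $H_m$ is nonzero. So
every $L_m/\pi$ is nonzero, and \ref{bounded} applies.
\end{proof}

\end{document}
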